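\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[An elementary proof of dispersion outside a ball]{An elementary proof of dispersion for the wave and Schr\"odinger equations outside a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ivanovici, the Dirichlet wave and Schr\"odinger flows outside the unit ball of $\R^3$ obey the same $L^1\to L^\infty$ bounds as in the whole space, at all times and frequencies. We give a short proof based on separation of variables, classical formulas for Bessel functions, Poisson summation and van der Corput's lemma. No parametrix is constructed, and both bounds follow from one weighted $L^1$ estimate in time for the scattered wave. The same formula yields the losses at the Poisson--Arago spot for balls and cylinders in higher dimensions.
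\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be the exterior of a smooth obstacle and let $\Delta_\Omega$ be its Dirichlet Laplacian. This paper concerns the pointwise decay of solutions to
\[
(\partial_t^2-\Delta_\Omega)u=0\qquad\text{and}\qquad (i\partial_t+\Delta_\Omega)v=0 .
\]
Fix $\chi\in C_0^\infty((\frac12,2))$. The cut-off $\chi(hD_t)$ is understood to act on the modulus of the time frequency, so it means $\chi(h\sqrt{-\Delta_\Omega})$ for the first equation and $\chi(-h\Delta_\Omega)$ for the second. Without an obstacle, one has the classical bounds
\begin{equation}\label{free}
\|\chi(hD_t)e^{\pm it\sqrt{-\Delta_{\R^d}}}\|_{L^1\to L^\infty}\le Ch^{-d}\min\{1,(h/|t|)^{\frac{d-1}2}\},\qquad
\|e^{\pm it\Delta_{\R^d}}\|_{L^1\to L^\infty}\le C|t|^{-d/2}.
\end{equation}

Outside a strictly convex obstacle, Strichartz estimates were obtained without using such bounds by Smith and Sogge \cite{SS} for waves and by Ivanovici \cite{I10} for the Schr\"odinger flow. Li, Smith and Zhang \cite{LSZ} proved dispersion for radial data outside a ball. The result for general data was announced by Ivanovici and Lebeau \cite{IL} and is the main theorem of \cite{I20}. Our purpose is to give a simpler proof of it.

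\begin{thm}[\cite{I20}]\label{main}
Let $\Omega=\{Q\in\R^3:|Q|>1\}$. For all $h>0$ and $t\neq0$,
\begin{align}
\|\chi(hD_t)e^{\pm it\sqrt{-\Delta_\Omega}}\|_{L^1(\Omega)\to L^\infty(\Omega)}&\lesssim h^{-3}\min\{1,h/|t|\},\label{wave}\\
\|e^{\pm it\Delta_\Omega}\|_{L^1(\Omega)\to L^\infty(\Omega)}&\lesssim|t|^{-3/2}.\label{schr}
\end{align}
\end{thm}

We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Constants may depend on $\chi$, on the dimension and on orders of differentiation or decay. They never depend on $h$, $t$, the points considered or a summation index. By linearity we take $\chi$ real.

In higher dimensions the bounds \eqref{free} fail on the axis behind the obstacle, at the Poisson--Arago spot. This is the second theorem of \cite{I20}, and our method recovers it too. Let $\Omega_{d_1,d_2}=\{x\in\R^{d_1}:|x|>1\}\times\R^{d_2}$ and $Q_\pm=(\pm s,0,\dots,0)$ with $s>1$. The geodesic distance between these two points is
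\[
T_s=2\big(\sqrt{s^2-1}+\arcsin(1/s)\big).
\]

\begin{thm}[\cite{IL,I20}]\label{CE}
Let $d=d_1+d_2$ with $d_1\ge3$ and $d_2\ge0$. Assume that $0\le\chi\le1$ and that $\chi=1$ near $1$. For every sufficiently large fixed $\gamma$, the following holds for all small $h$, with constants depending on $\gamma$.
\begin{enumerate}
\item If $s=\gamma h^{-1/3}$ and $t=T_s$, then
\[
\big|\chi(hD_t)e^{it\sqrt{-\Delta_{\Omega_{d_1,d_2}}}}\delta_{Q_+}\big|(Q_-)\sim h^{-d}(h/t)^{\frac{d-1}2}h^{-\frac{d_1-3}3}.
\]
\item If $s=\gamma h^{-1/6}$ and $t=h^{1/2}T_s/2\sim h^{1/3}$, then
\[
\big|\chi(hD_t)e^{it\Delta_{\Omega_{d_1,d_2}}}\delta_{Q_+}\big|(Q_-)\sim t^{-\frac d2}h^{-\frac{d_1-3}6}.
\]
\end{enumerate}
\end{thm}

\begin{rmq}
The statement in \cite{I20} leaves the constants in $s\sim h^{-1/3}$ and $s\sim h^{-1/6}$ unspecified. We take them large, and claim no lower bound for small $\gamma$. Our proofs use the spherical symmetry, so they say nothing about the general convex obstacles announced in \cite{IL}.
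\end{rmq}

The proof of Theorem \ref{main} in \cite{I20} is the only one we know of. It restricts the range of times by Melrose's decay theorem, and then distinguishes three positions of the source and the observer. These are treated with the Melrose--Taylor parametrix, the inversion of a Fourier--Airy operator, Kirchhoff's formula and uniform Airy asymptotics. Layer potentials handle the low frequencies. For the Schr\"odinger flow, the phase in each regime is examined again through the Kana\"i transform. Iandoli and Ivanovici \cite{II} use a related scheme outside a cylinder.

Here we use the partial wave series for all positions of the two points; in \cite[\S4.4]{I20} it serves only when both are near the boundary. Poisson summation turns the series into integrals of $e^{i\tau\Phi(\alpha)}$ over one variable $\alpha$, the impact parameter. As the phase is linear in the frequency $\tau$, van der Corput's lemma bounds their $L^1$ norm in time as easily as their modulus. What has to be checked is then a single trigonometric inequality, Lemma \ref{geom}. It covers at once the lit region, the shadow, the axis and the vicinity of the boundary.

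Several of these ideas are old. Making the angular momentum a continuous variable goes back to Watson \cite{W}. Its Poisson summation form, with the splitting into undeviated and reflected waves, is standard in diffraction theory; see Nussenzveig \cite{N}. Lemma \ref{trans} is a symbol version of Debye's asymptotics. We take the idea of deducing dispersion from an $L^1$ bound in time from the work of Beceanu and Goldberg on potentials \cite{BG1,BG2}. Our contribution is the estimate of Proposition \ref{key} and its uniform proof.

Section \ref{secformula} derives the integral representation. Section \ref{secwave} proves the $L^1$ estimate and \eqref{wave}, and Section \ref{secschr} deduces \eqref{schr}. Section \ref{secCE} proves Theorem \ref{CE}. The textbook formulas that we use are stated in the Appendix.

\section{An exact formula for the scattered wave in the high-frequency case}\label{secformula}

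Let $Q,Q_0\in\Omega$. By symmetry of the kernels, assume $r=|Q|\ge s=|Q_0|>1$. Let $\theta\in[0,\pi]$ be the angle between $Q$ and $Q_0$. Write $H_\nu=J_\nu+iY_\nu$ and
\[
w_\rho=J_\nu(\tau)\,H_\nu(\tau\rho)/H_\nu(\tau),\qquad\rho\ge1 .
\]
On spherical harmonics of degree $\ell$, with $\nu=\ell+\frac12$, the obstacle replaces the radial eigenfunction $\rho^{-1/2}J_\nu(\tau\rho)$ by $\rho^{-1/2}(J_\nu(\tau\rho)-w_\rho)$; see \eqref{weber}. Hence, for $f\in C_0^\infty((0,\infty))$,
\begin{equation}\label{kernel}
f(\sqrt{-\Delta_\Omega})(Q,Q_0)=f(\sqrt{-\Delta_{\R^3}})(Q,Q_0)-\frac1{2\pi}\int_0^\infty f(\tau)\cS(\tau)\,\tau\,d\tau,
\end{equation}
where $\cS(\tau)=(rs)^{-1/2}\sum_{\ell\ge0}\nu P_\ell(\cos\theta)D_\nu(\tau)$ and
\begin{equation}\label{D}
D_\nu(\tau)=J_\nu(\tau r)\overline{w_s}+w_rJ_\nu(\tau s)-w_r\overline{w_s}=\Re\big(w_sH_\nu(\tau r)\big).
\end{equation}
The second equality follows by expanding in $J_\nu$ and $Y_\nu$. By \eqref{nich} and \eqref{poisson}, $|D_\nu(\tau)|\le3|J_\nu(\tau)|$ and the series converges locally uniformly.

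For the rest of this section, $h\le1$ and $\frac12\le h\tau\le2$. We put $\nu=\tau\alpha$, so that only $\alpha\ge h/4$ occurs in the series. We cover this half-line by intervals $I$ of length $2\delta$, where $\delta$ depends on $I$.

\begin{dfn}
The \emph{transverse} intervals are $[\delta,3\delta]$ with $\delta\ge h/16$, and $[1-3\delta,1-\delta]$ with $\delta\ge h^{2/3}/16$, where $\delta\in\{\frac14,\frac18,\dots\}$. For these, $I^*$ denotes the $\delta/2$-neighborhood of $I$. The \emph{glancing} intervals are
\[
I_m=[1+(m-2)\delta,\,1+m\delta],\qquad m=1,2,\dots,\qquad\delta=h^{2/3}/4 .
\]
We set $\alpha_0=1-h^{2/3}/4$. A function $a(\tau,\alpha)$ belongs to $S(A)$ on $I$ if $|(\tau\partial_\tau)^i(\delta\partial_\alpha)^ja|\le C_{ij}A$ for all $i,j$.
\end{dfn}

Choose cut-offs $\kappa_I\in C_0^\infty(I)$ in $S(1)$ with $\sum_I\kappa_I=1$ on $[h/4,\infty)$. For $0\le\alpha\le1\le\rho$, let
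\[
c_\rho=\sqrt{\rho^2-\alpha^2},\qquad\beta_\rho=\arccos(\alpha/\rho),\qquad\psi_\rho=c_\rho-\alpha\beta_\rho .
\]
Primes denote derivatives in $\alpha$; thus $\psi_\rho'=-\beta_\rho$ and $\psi_\rho''=1/c_\rho$. On every $I^*$, and also at $\alpha=\alpha_0$ with $\delta=h^{2/3}/4$, we have
\begin{equation}\label{scale}
\delta\sim\alpha c_1^2,\qquad h\lesssim\delta c_1 .
\end{equation}

All our high-frequency bounds on Hankel functions come from one contour. Let $\cC=\cC_-\cup\cC_+$, where $\cC_-$ is the broken line through $-\infty-\frac i2$, $-1-\frac i2$, $0$, and $\cC_+$ is the broken line through $0$, $1+2i$, $+\infty+2i$. Put $p(u)=i(\cosh u-1)$ and $q(u)=\sinh u-u$. For $0\le\beta<\pi/2$, the substitution $w=u+i\beta$ in \eqref{schlafli} gives
\begin{equation}\label{H}
H_\nu(z)=\frac{e^{i(\zeta-\nu\beta)}}{\pi i}\int_\cC e^{\zeta p(u)+\xi q(u)-(\nu-\xi)u}\,du,\qquad\xi=z\cos\beta,\quad\zeta=z\sin\beta .
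\end{equation}
On $\cC$ we have
\begin{equation}\label{pq}
-\Re p\sim|p|\gtrsim|u|^2,\qquad-\Re q\sim|q|\gtrsim|u|^3 .
\end{equation}
Indeed, let $u=\pm(x+iy)\in\cC_\pm$ with $x>0$. Then $\Re p=-\sinh x\sin y<0$ and $\Re q=\pm(\sinh x\cos y-x)$. On $\cC_+$, $\Re q<0$ because $\sinh x\cos2x\le\tan x\cos x<x$ for $x\le\pi/4$, and $\cos y<0$ afterwards. On $\cC_-$, $\Re q<0$ because $(1+x^2/6)(1-x^2/8)>1$ for $x\le1$, and $x^{-1}\sinh x$ increases. Finally, $\Re p/|p|$ and $\Re q/|q|$ have negative limits at both ends of $\cC_\pm$.

\subsection{The transverse part}

\begin{lemma}\label{trans}
On a transverse interval, $H_{\tau\alpha}(\tau\rho)=e^{i\tau\psi_\rho}a_\rho$ with $a_\rho\in S((h/c_\rho)^{1/2})$, uniformly in $\rho\ge1$. Moreover $|a_1|\gtrsim(h/c_1)^{1/2}$.
\end{lemma}

\begin{proof}
Take $\beta=\beta_\rho$ in \eqref{H}. Then $\xi=\tau\alpha=\nu$, $\zeta=\tau c_\rho$ and
\begin{equation}\label{arho}
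a_\rho=\frac1{\pi i}\int_\cC e^{\zeta p+\xi q}\,du .
\end{equation}
We have $\xi\in S(\xi)$ and $\zeta\in S(\zeta)$. By \eqref{pq}, a derivative of order $N$ of the integrand is therefore bounded by
\[
C(1+\zeta|p|+\xi|q|)^Ne^{-c(\zeta|p|+\xi|q|)}\lesssim e^{-c'\zeta|u|^2}.
\]
Integration gives the first claim.

Let $\rho=1$. To obtain $\tau\,\partial_zH_\nu(\tau)$, one inserts in \eqref{H} the factor $\tau\sinh w=i\zeta+\xi u+\zeta p+\xi q$. Since $\tau c_1^3\gtrsim1$ by \eqref{scale},
\[
|\tau\,\partial_zH_\nu(\tau)|\lesssim\zeta^{1/2}+\xi/\zeta+\zeta^{-1/2}\lesssim\zeta^{1/2}.
\]
The Wronskian in \eqref{nich} now gives $|H_\nu(\tau)|\gtrsim\zeta^{-1/2}$.
\end{proof}

For $k\in\{0,1\}$, set
\[
L=c_r+c_s-2kc_1,\qquad\Gamma=\beta_r+\beta_s-2k\beta_1,\qquad\Psi=\psi_r+\psi_s-2k\psi_1 ,
\]
so that $\Psi'=-\Gamma$. Here $L$ is the length of a ray with impact parameter $\alpha$ that comes in from radius $s$ and goes out to radius $r$, and $\Gamma$ is the angle that it sweeps. The ray crosses the ball if $k=0$ and is reflected if $k=1$. Since $J_\nu/H_\nu=\frac12(1+\overline{H_\nu}/H_\nu)$, on a transverse interval we have
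\begin{equation}\label{Dtrans}
D_{\tau\alpha}(\tau)=\frac12\Re\sum_{k=0,1}e^{i\tau\Psi}a_ra_s(\overline{a_1}/a_1)^k,\qquad a_ra_s(\overline{a_1}/a_1)^k\in S\big(h(c_rc_s)^{-1/2}\big).
\end{equation}

\subsection{The glancing part}
On $I_m$ an affine phase is enough. The factor $J_\nu(\tau)$ decays exponentially in $m$, so powers of $m$ can be lost freely.

\begin{lemma}\label{glan}
Let $\Psi^0$ be the tangent line to $\psi_r+\psi_s$ at $\alpha_0$. On $I_m$ we have $D_{\tau\alpha}(\tau)=\Re(e^{i\tau\Psi^0}b)$, where $b\in S(m^{-N}h(c_rc_s)^{-1/2})$ for every $N$, with $c_r,c_s$ evaluated at $\alpha_0$.
\end{lemma}

\begin{proof}
Given a positive function $A$, write $a\prec A$ if $|(\tau\partial_\tau)^i(\delta\partial_\alpha)^ja|\le C_{ij}m^{C_{ij}}A$ for all $i,j$. Such bounds can be multiplied, and $a\prec|a|$ implies $1/a\prec1/|a|$. For $\rho\ge1$, let
\[
\beta=\arccos(1/\rho),\qquad\sigma=\tan\beta=\sqrt{\rho^2-1},\qquad\omega_\rho=\min\{(h/\sigma)^{1/2},h^{1/3}\}\sim(h/c_\rho(\alpha_0))^{1/2}.
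\]
The tangent line to $\psi_\rho$ at $1$ is $\psi_\rho^*=\sigma-\alpha\beta$. As $\psi_\rho''\le(1-\alpha)^{-1/2}$, the affine function $\psi_r^*+\psi_s^*-\Psi^0$ has slope $O(h/\delta)$ and is $O(h)$ at $1$. It therefore suffices to prove
\begin{equation}\label{goal}
D_\nu=\Re\big(e^{i\tau(\psi_r^*+\psi_s^*)}b\big)\quad\text{with}\quad b\prec e^{-m/8}\omega_r\omega_s .
\end{equation}

Put $\mu=\tau(\alpha-1)$, so that $-h^{-1/3}\le\mu\le mh^{-1/3}$. By \eqref{H},
\[
H_\nu(\tau\rho)=e^{i\tau\psi_\rho^*}b_\rho,\qquad b_\rho=b_\rho^++b_\rho^-,\qquad b_\rho^\pm=\frac1{\pi i}\int_{\cC_\pm}e^{\tau\sigma p+\tau q-\mu u}\,du .
\]
Each derivative of the exponent is $O(\tau\sigma|p|+\tau|q|+mh^{-1/3}|u|)$, and $h^{-1/3}|u|\lesssim(\tau|q|)^{1/3}$. On $\cC_+$ we have $\Re(-\mu u)\le h^{-1/3}|u|$. So \eqref{pq} gives $b_\rho^+\prec\omega_\rho$, as in Lemma \ref{trans}. Also, $|H_\nu(\tau)|$ increases with $\nu$ by \eqref{nich}, so Lemma \ref{trans} at $\alpha_0$ gives $|b_1|\gtrsim\omega_1$.

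Call $\rho$ \emph{far} if $\sigma\ge m^2h^{1/3}$, and \emph{near} otherwise.

\emph{Far radii.} Here $|\mu u|\lesssim(\tau\sigma|p|)^{1/2}$, so the same argument applies on $\cC_-$. Thus $b_\rho\prec\omega_\rho$.

\emph{Near radii, including $\rho=1$.} Here $\omega_1\le m\omega_\rho$. Move $\cC_-$ to the negative real axis, and put $u=-x$ and $V=\tau q(x)\ge\tau x^3/6$. The integrand has modulus $e^{\mu x-V}$. Moreover $|\mu|x\lesssim mV^{1/3}$ and $\tau\sigma|p|\lesssim m^2(1+V)$. Where $V\ge C_0m^{3/2}$, with $C_0$ large, we have $\mu x\le V/2$. Splitting the integral there gives
\[
b_\rho^-\prec\omega_1+\int_0^\infty e^{\mu x-V}dx=\omega_1+\pi|b_1^-|\le\omega_1+\pi|b_1^+|+\pi|b_1| .
\]
Hence $b_\rho\prec|b_1|$, and in particular $1/b_1\prec1/|b_1|$.

Next, take in \eqref{schlafli} the path made of $(-\infty,0]$, $[0,i\beta]$ and $i\beta+\cC_+$. The first piece contributes a purely imaginary number, so
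\begin{equation}\label{J}
J_\nu(\tau\rho)=\frac1\pi\int_0^\beta\cos\big(\tau(\rho\sin v-\alpha v)\big)\,dv+\Re\big(e^{i\tau\psi_\rho^*}b_\rho^+\big).
\end{equation}
For $0\le v\le\beta$ we have $v\le\sigma$ and $0\le\rho\sin v-v\le\sigma-\beta\le\sigma^3$. Thus $\tau(\rho\sin v-\alpha v)\prec1$, and at $v=\beta$ this is $\tau\psi_\rho^*$. For near $\rho$, it follows that
\begin{equation}\label{near}
e^{\pm i\tau\psi_\rho^*}\prec1,\qquad J_\nu(\tau\rho)\prec\omega_\rho .
\end{equation}

\emph{Conclusion.} By \eqref{J}, $J_\nu(\tau)=\Re b_1^+$. Replace the beginning of $\cC_+$ by the broken line through $0$, $h^{1/3}$, $(1+2i)h^{1/3}$, on which $\tau q=O(1)$. The real segment does not contribute to $\Re b_1^+$. On the rest of the path, $|e^{-\mu u}|\le e^{-(m-2)/8}$ when $m\ge2$. Therefore $J_\nu(\tau)\prec e^{-m/8}\omega_1$. We have shown that $b_\rho/b_1\prec\omega_\rho/\omega_1$ for both far and near $\rho$, so
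\[
e^{-i\tau\psi_\rho^*}w_\rho\prec e^{-m/8}\omega_\rho\qquad\text{for all }\rho\ge1 .
\]
If $r$ is far, \eqref{goal} follows from the second expression in \eqref{D}. If $r$ is near, then so is $s$. The first expression in \eqref{D} and \eqref{near} then give \eqref{goal} with $b=e^{-i\tau(\psi_r^*+\psi_s^*)}D_\nu$.
\end{proof}

\subsection{Poisson summation}
Insert the partition $\kappa_I$, the formula \eqref{legendre} for $\nu P_\ell$, and \eqref{Dtrans} or Lemma \ref{glan} into the series $\cS$. For each $I$, apply the identity $\sum_{\nu\in\Z+1/2}F(\nu)=\sum_{j\in\Z}(-1)^j\int e^{2\pi ij\nu}F(\nu)\,d\nu$, and substitute $\nu=\tau\alpha$. We obtain the following.

\begin{prop}\label{rep}
For $h\le1$,
\[
\chi(h\tau)\cS(\tau)=\Re\sum_{I,k,\phi}U_{I,k,\phi}(\tau),\qquad U_{I,k,\phi}(\tau)=\int e^{i\tau\Phi(\alpha)}a(\tau,\alpha)\,d\alpha ,
\]
where $\phi$ runs through the two sequences $\pm\theta+2\pi\Z$, and $a$ is supported in $\{\frac12\le h\tau\le2\}\times I$. Set
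\begin{equation}\label{A}
A(\alpha)=\frac\alpha h\Big(1+\frac{\alpha\sin\theta}h\Big)^{-1/2}(rs\,c_rc_s)^{-1/2}.
\end{equation}
If $I$ is transverse, then $k\in\{0,1\}$, $\Phi=\Psi+\alpha\phi$ and $a\in S(A)$. If $I=I_m$, then $k=0$, $\Phi=\Psi^0+\alpha\phi$ and $a\in S(m^{-N}A(\alpha_0))$ for every $N$.
\end{prop}

\section{Proof of Theorem \ref{main} for the wave equation}\label{secwave}

Let $R=r-1+\theta$ and $R_h=R+h$. For $F(\tau)=\int e^{i\tau T}\widehat F(T)\,dT$, define
\[
\|F\|=\int_\R(1+|T|/R_h)^2\,|\widehat F(T)|\,dT .
\]
Note that $\|\Re F\|\le\|F\|$. Both parts of Theorem \ref{main} follow from the next estimate.

\begin{prop}\label{key}
For all $h>0$ and $Q,Q_0\in\Omega$, the function $F_h(\tau)=\chi(h\tau)\cS(\tau)$ satisfies $\|F_h\|\lesssim1/R_h$.
\end{prop}

\begin{proof}[Proof of \eqref{wave}]
Fix $\tilde\chi\in C_0^\infty((\frac14,4))$ equal to $1$ on $[\frac12,2]$. Then
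\[
\Big|\int e^{i(T\pm t)\tau}\tilde\chi(h\tau)\tau\,d\tau\Big|\lesssim\frac{h^{-2}}{1+|T\pm t|/h}\le h^{-2}\,\frac{1+|T|/R_h}{1+|t|/R_h}.
\]
Integrating against $|\widehat F_h(T)|$ gives $|\int e^{\pm it\tau}F_h(\tau)\tau\,d\tau|\lesssim h^{-2}/(h+|t|)$. We conclude by \eqref{kernel} and \eqref{free}.
\end{proof}

The rest of this section proves Proposition \ref{key}.

\subsection{Van der Corput's lemma}
Suppose that $a(\tau)$ is supported in $\frac12\le h\tau\le2$ and that $|(\tau\partial_\tau)^ja|\le A$ for $j\le4$. Then $|\widehat a(T)|\lesssim Ah^{-1}(1+|T|/h)^{-4}$. As $h\le R_h$, this gives
\begin{equation}\label{basic}
\|e^{i\tau T_0}a\|\lesssim(1+|T_0|/R_h)^2A,\qquad T_0\in\R .
\end{equation}

\begin{lemma}\label{vdc}
Let $A,\cT,\Lambda,X\ge0$ be constants. Let $U=\int e^{i\tau\Phi(\alpha)}a\,d\alpha$, where $a\in S(A)$ is supported in $\{\frac12\le h\tau\le2\}\times I$, and $\Phi$ is real with $|\Phi|\lesssim\cT$ on $I$. Put $W=(1+\cT/R_h)^2\delta A$.
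\begin{enumerate}
\item If $\delta^2|\Phi''|\gtrsim h\Lambda$ on $I$, then $\|U\|\lesssim W(1+\Lambda)^{-1/2}$.
\item If $\delta|\Phi'|\gtrsim hX$ and $\delta^j|\Phi^{(j)}|\lesssim hX$ on $I$ for all $j\ge2$, then $\|U\|\lesssim W(1+X)^{-N}$ for every $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{basic} and Minkowski's inequality, a subinterval $I'$ contributes $O(W|I'|/\delta)$. So we may assume $\Lambda\ge1$ in (1) and $X\ge1$ in (2). In (2), each integration by parts replaces $a$ by $i\partial_\alpha(a/(\tau\Phi'))\in S(A/X)$.

In (1), $\Phi'$ is monotone. Let $\eta=h\Lambda^{1/2}/\delta$. The set $\{|\Phi'|\le\eta\}$ is an interval of length $O(\delta\Lambda^{-1/2})$. On each of the at most two remaining intervals,
\[
\int e^{i\tau\Phi}a\,d\alpha=\Big[e^{i\tau\Phi}\frac a{i\tau\Phi'}\Big]-\int e^{i\tau\Phi}\Big(\frac{\partial_\alpha a}{i\tau\Phi'}+\frac a{i\tau}\Big(\frac1{\Phi'}\Big)'\Big)d\alpha .
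\]
Apply \eqref{basic} for each $\alpha$ and use $\int|(1/\Phi')'|\le1/\eta$. The norm is $O(Wh/(\delta\eta))=O(W\Lambda^{-1/2})$.
\end{proof}

\subsection{A geometric inequality}
For $0<\alpha<1$ and both values of $k$, we have $0<\Gamma<\pi$ and
\begin{equation}\label{rays}
L\le c_rc_s|\Gamma'|,\qquad\alpha L\le rs\sin\Gamma,\qquad\Gamma\lesssim L,\qquad r-1+\Gamma^2\lesssim Lc_r/r .
\end{equation}
The first two express that a reflected beam spreads at least as fast as a free one. For $k=0$ they are equalities, since $\beta_\rho'=-1/c_\rho$ and $\rho e^{i\beta_\rho}=\alpha+ic_\rho$. For $k=1$, put $l_\rho=c_\rho-c_1$. Then $L=l_r+l_s$ and $\rho e^{i(\beta_\rho-\beta_1)}=1+c_1l_\rho+i\alpha l_\rho$, so
\[
\Gamma'=\frac{l_r}{c_1c_r}+\frac{l_s}{c_1c_s}\ge\frac L{c_rc_s},\qquad rs\sin\Gamma=\alpha(L+2c_1l_rl_s).
\]
The third inequality holds because $\beta_\rho-k\beta_1\in[0,\frac\pi2]$ has sine at most $c_\rho-kc_1$. The fourth follows from the third, from $\Gamma\le2\beta_r\le\pi c_r/r$, and from $r^2-1=l_r(c_r+c_1)\le2Lc_r$.

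Since $\partial_\rho\psi_\rho=c_\rho/\rho\in[0,1]$ and $0\le\psi_1\le\beta_1^3/3$, we also have
\[
|\Psi+\alpha\phi|\le\cT:=2(r-1)+|\phi|+(1-k)\beta_1^3 .
\]

\begin{lemma}\label{geom}
Let $\alpha\in(0,1)$ and $\delta$ satisfy \eqref{scale}, and let $\phi\in\pm\theta+2\pi\Z$. With all functions evaluated at $\alpha$, put
\[
\Lambda=\delta^2|\Gamma'|/h,\qquad X=\delta|\phi-\Gamma|/h,\qquad W=(1+\cT/R_h)^2\delta A .
\]
Then $R_hW\lesssim\delta^{1/2}+\Lambda^{1/2}+X^{1/2}+X^6$.
\end{lemma}

\begin{proof}
Let $\e=|\phi-\Gamma|$ and $M=\delta A$. The distance to $2\pi\Z$ is $1$-Lipschitz, so $|\theta-\Gamma|\le\e$. By \eqref{scale}, $\e/c_1\lesssim X$. By \eqref{A},
\[
M^2\sin\theta\le\frac{\delta^2\alpha}{h\,rs\,c_rc_s},\qquad M\le\frac{\delta\alpha}{h\sqrt{rs\,c_rc_s}}\le\frac{\delta\alpha}{hc_1}.
\]

If $|\phi|\le3\pi/2$, then $|\phi|\le3\theta$; otherwise $\e\ge|\phi|/3\ge1$. If $k=0$, then $\beta_1\le\Gamma\le\theta+\e$. Hence $\cT\lesssim R+\e^3$, and $R_hW\lesssim(R+h+\e^6/h)M$. Using $\theta\lesssim\sin\theta+\theta^2\lesssim\sin\theta+\e^2+\Gamma^2$ and \eqref{rays}, we get
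\[
R_hW\lesssim\big(h+\e^6/h+\e^2+\sin\theta+Lc_r/r\big)M .
\]
The first four terms are bounded directly, by \eqref{scale} and \eqref{rays}:
\begin{gather*}
hM\le\frac\delta{c_1}\lesssim\delta^{1/2},\qquad\frac{\e^6}hM\lesssim\frac{\delta^2\e^6}{h^2c_1^3}\lesssim X^6,\qquad\e^2M\le X\frac\e{c_1}\lesssim X^2,\\
(M\sin\theta)^2\le\frac{\delta^2\theta}{hc_rc_s}\lesssim\frac{\delta^2(L+\e)}{hc_rc_s}\lesssim\Lambda+X .
\end{gather*}

For the last term we use $\alpha L/(rs)\le\sin\Gamma\le\sin\theta+\e$. If $\e\le\sin\theta$, then
\[
(LM)^2\le\frac{\delta^2L}{hc_rc_s}\cdot\frac{\alpha L}{rs\sin\theta}\le2\Lambda .
\]
If $\e>\sin\theta$, then $\alpha L/(rs)\le2\e$, and so
\[
\sin\beta_r-\sin\beta_s\le\sin(\beta_r-\beta_s)=\frac{\alpha(c_r-c_s)}{rs}\le\frac{\alpha L}{rs}\le2\e .
\]
Since $\sin\beta_\rho=c_\rho/\rho\ge c_1$, we conclude that
\[
\frac{Lc_r}rM\le\frac\delta h\cdot\frac{\alpha L}{rs}\Big(\frac{\sin\beta_r}{\sin\beta_s}\Big)^{1/2}\le2X\Big(1+\frac{2\e}{c_1}\Big)^{1/2}\lesssim X(1+X)^{1/2}.\qedhere
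\]
\end{proof}

\subsection{The case $h\le1$}\label{sechigh}
We show that $\sum R_h\|U_{I,k,\phi}\|\lesssim1$ in Proposition \ref{rep}. We have
\[
\Gamma'=-\sum_{\rho=r,s}\frac1{c_\rho}\quad(k=0),\qquad\Gamma'=\sum_{\rho=r,s}\frac{\rho^2-1}{c_1c_\rho(c_1+c_\rho)}\quad(k=1).
\]
Thus $\Gamma$ is strictly monotone. On each $I^*$, $\Gamma'\in S(|\Gamma'|)$, and $|\Gamma'|$, $A$, $\cT$ vary by bounded factors. Furthermore, $|\Gamma'|$ varies by a bounded factor on $(0,\frac34]$, and $c_1^3|\Gamma'|$ decreases on $(0,1)$ because $c_1$ and $c_1/c_\rho$ do.

\emph{Transverse terms with $\phi\in\Gamma(I^*)$.} Here $\phi=\theta$. There are $O(1)$ such terms, because the $I^*$ have bounded overlap. Apply Lemma \ref{geom} at the point where $\Gamma=\phi$, so that $X=0$. Since $\Phi''=-\Gamma'$, Lemma \ref{vdc}(1) gives $R_h\|U\|\lesssim1$.

\emph{Transverse terms with $\phi\notin\Gamma(I^*)$.} On $I$ we have $|\Phi'|=|\phi-\Gamma|\gtrsim\delta|\Gamma'|$. So throughout $I$,
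\[
\Lambda\lesssim X\sim X_I:=\frac\delta h\sup_I|\phi-\Gamma| .
\]
Lemmas \ref{vdc}(2) and \ref{geom} give
\begin{equation}\label{nonstat}
R_h\|U\|\lesssim(\delta^{1/2}+X_I^{1/2})(1+X_I)^{-3}.
\end{equation}
If $|\phi|\ge2\pi$, this is $O((h/\delta)^2\phi^{-2})$, whose sum over $I$ and $\phi$ is bounded.

Fix $k$ and one of the at most four remaining $\phi$. Let $I'$ and $I$ belong to the same family of transverse intervals, accumulating at $0$ or at $1$, with $\delta'\le\delta$. At distance $x\in[\delta',3\delta]$ from that endpoint, the properties of $\Gamma'$ listed above give $|\Gamma'|\lesssim(\delta/x)^{3/2}\min_I|\Gamma'|$. Integrate in $x$ and use $\delta\min_I|\Gamma'|\le\sup_I|\phi-\Gamma|$. We find
\[
\sup_{I'}|\phi-\Gamma|\lesssim(\delta/\delta')^{1/2}\sup_I|\phi-\Gamma|,\qquad\text{that is,}\qquad X_{I'}\lesssim(\delta'/\delta)^{1/2}X_I .
\]
Hence each dyadic interval $[2^j,2^{j+1}]$, $j\in\Z$, contains $X_I$ for only $O(1)$ intervals $I$. As $\sum_I\delta^{1/2}\lesssim1$, the sum of \eqref{nonstat} over $I$ is bounded.

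\emph{Glancing terms.} Evaluate $\Lambda$, $X$, $\cT$ at $\alpha_0$, with $k=0$. Then $\Lambda\lesssim1$. The phase is affine, with $\delta|\Phi'|=hX$, and $|\Phi|\le\cT+(m+1)hX$ on $I_m$. Lemmas \ref{vdc}(2) and \ref{geom}, with $N$ large, give $R_h\|U\|\lesssim m^{-2}(1+X)^{-2}$. Since $X\ge|\phi-\Gamma(\alpha_0)|/4$, the sum over $m$ and $\phi$ is bounded.

\subsection{The case $h\ge1$}
Now $\tau\le2$, and we estimate the series $\cS$ term by term, using $|P_\ell|\le1$. Here $a\prec A$ means that $|(\tau\partial_\tau)^ja|\le C_j(1+\ell)^{C_j}A$ for all $j$. By \eqref{half},
\[
H_\nu(\tau\rho)=(-i)^{\ell+1}\Big(\frac2{\pi\rho}\Big)^{1/2}e_\ell\,\tau^{-\nu}e^{i\tau\rho}\,y_\rho,\qquad y_\rho=\sum_{j=0}^\ell\frac{e_j}{e_\ell}\,i^j\tau^{\ell-j}\rho^{-j},\qquad|y_1|\ge1 .
\]
Since $e_j/e_{j+1}=\frac{2(j+1)}{(\ell+j+1)(\ell-j)}\le\frac1{\ell-j}$, we have $e_j/e_\ell\le1/(\ell-j)!$. Therefore $y_\rho\prec\min\{\rho,2\}^{-\ell}$ and $1/y_1\prec1$. By \eqref{poisson}, $J_\nu(\tau\rho)\prec(\tau\rho)^\nu/e_\ell$ as long as $\tau\rho\le4$. Finally,
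\[
w_\rho=e^{i\tau(\rho-1)}\rho^{-1/2}J_\nu(\tau)\,y_\rho/y_1 .
\]

If $r\ge2h$, then $R_h\sim r$, and $e^{-i\tau(r+s-1)}w_sH_\nu(\tau r)\prec2^{-\ell}(rs)^{-1/2}$. By \eqref{D} and \eqref{basic}, $\|F_h\|\lesssim1/(rs)\lesssim1/R_h$.

If $r\le2h$, then $R_h\sim h$ and $\tau r\le4$. For $\rho=r,s$, both $J_\nu(\tau\rho)$ and $w_\rho$ are $\prec(\tau\rho)^{1/2}4^\ell/e_\ell$. So $(rs)^{-1/2}D_\nu\prec\tau\,16^\ell/e_\ell^2$ by \eqref{D}. As $e_\ell\ge\ell!$, \eqref{basic} gives $\|F_h\|\lesssim1/h$. This completes the proof of Proposition \ref{key}.\qed

\section{Proof of Theorem \ref{main} for the Schr\"odinger equation}\label{secschr}

By conjugation it suffices to treat $e^{it\Delta_\Omega}$ with $t>0$. Choose $\chi$ with $\sum_{h\in2^\Z}\chi(h\tau)=1$ for $\tau>0$. The operators $\sum_{2^{-j}\le h\le2^j}\chi(h\sqrt{-\Delta_\Omega})e^{it\Delta_\Omega}$ converge strongly to $e^{it\Delta_\Omega}$ in $L^2$. Their free analogues have kernels $O(t^{-3/2})$ by \eqref{free}, because the cut-off is a difference of two dilates of a fixed test function. By \eqref{kernel}, it remains to prove that $\sum_h|K_h|\lesssim t^{-3/2}$, where
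\[
K_h=\int\widehat F_h(T)G_h(T)\,dT,\qquad G_h(T)=\int e^{-it\tau^2+i\tau T}\tilde\chi(h\tau)\tau\,d\tau .
\]

Proposition \ref{key} gives $\int|\widehat F_h|\lesssim1/h$, so $|K_h|\lesssim h^{-3}$. This is enough for the sum over $h\ge\sqrt t$.

Let $h<\sqrt t$. If $T\notin[t/(4h),16t/h]$, two integrations by parts give $|G_h(T)|\lesssim h^{-2}(h^2/t)^2$. For the other $T$, the usual van der Corput lemma gives $|G_h(T)|\lesssim h^{-1}t^{-1/2}$. With $x_h=hR_h/t$, Proposition \ref{key} yields
\[
|K_h|\lesssim\frac h{t^2}+\frac{t^{-1/2}}{hR_h}\Big(1+\frac t{hR_h}\Big)^{-2}=\frac h{t^2}+t^{-3/2}\frac{x_h}{(1+x_h)^2}.
\]
Since $x_{2h}\ge2x_h$, the sum over dyadic $h<\sqrt t$ is $O(t^{-3/2})$. Theorem \ref{main} is proved.\qed

\section{Proof of Theorem \ref{CE}}\label{secCE}

Let $n=d_1$. Define $e(\tau)$ by $f(\sqrt{-\Delta_{\Omega_{n,0}}})(Q_-,Q_+)=\int_0^\infty f(\tau)e(\tau)\,d\tau$. The Dirichlet heat kernel is dominated by the free one, so the Cauchy--Schwarz inequality gives
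\begin{equation}\label{crude}
\int_0^\lambda|e(\tau)|\,d\tau\lesssim\lambda^n .
\end{equation}
We use the norm $\|F\|_0=\int|\widehat F|$, for which Lemma \ref{vdc} holds with $W=\delta A$.

\begin{prop}\label{spot}
Let $\gamma\ge2$, $s=\gamma h^{-1/3}$ and $E=(hs)^{2-n}$. For every real $\chi\in C_0^\infty((\frac12,2))$, as $h\to0$,
\[
\Big\|\chi(h\tau)\Big(e(\tau)-(\tau/s)^{n-2}\Re\big(C_ne^{i\tau T_s}\big)\Big)\Big\|_0\le\big(C/\gamma+o(1)\big)E .
\]
Here $C_n\ne0$ depends only on $n$, and $C$ is independent of $\gamma$.
\end{prop}

\begin{proof}
Separate variables as in \eqref{kernel}, with $r=s$ and $\nu=\ell+\frac n2-1$. This gives
\[
e(\tau)=e_{\rm free}(\tau)-\tau s^{2-n}\sum_{\ell\ge0}(-1)^\ell Z(\nu)D_\nu(\tau).
\]
Here $|\mathbb S^{n-1}|Z(\nu)$ is the dimension of the space of spherical harmonics of degree $\ell$, a polynomial in $\nu$ of degree $n-2$. As in Proposition \ref{rep}, $\chi(h\tau)(e-e_{\rm free})=\Re\sum U_{I,k,\phi}$. The phases are the same, with $\phi\in\pi+2\pi\Z$. The amplitudes are in $S(E/(hs))$, with an extra factor $m^{-N}$ on $I_m$.

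\emph{Small terms.} For a glancing term, $\delta/(hs)\sim1/\gamma$. So these terms sum to $O(E/\gamma)$, as in Section \ref{sechigh}. For a transverse term with $(k,\phi)\ne(0,\pi)$, we have $|\phi-\Gamma|\gtrsim|\phi|c_1$, because $0<\Gamma<\pi-2k\beta_1$. Lemma \ref{vdc}(2) with $N=2$ gives $\|U\|_0\lesssim Eh/(s\delta c_1^2\phi^2)$. These terms also sum to $O(E/\gamma)$.

\emph{The main term.} For $(k,\phi)=(0,\pi)$ we have $\Phi'=2\arcsin(\alpha/s)$, $\Phi(0)=2s$ and $\Phi(1)=T_s$. The amplitude is $\kappa_Ia$, where $a$ is a nonzero constant times $\chi(h\tau)\tau^2s^{2-n}Z(\tau\alpha)a_s^2$. Let $b=a/(i\tau\Phi')$. As $s\ge2$, the proof of Lemma \ref{trans} shows that $b\in S(E)$ on $[\frac14,1]$, with $\delta$ replaced by $1$.

Let $\kappa$ be the sum of the $\kappa_I$ over transverse $I\subset[\frac14,1]$. It equals $1$ on $[\frac38,\alpha_0]$ and vanishes at $1$. Moreover $\int|\kappa'|\lesssim1$, and $\kappa''=O(1)$ on $[\frac14,\frac38]$. Integration by parts gives
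\[
\int e^{i\tau\Phi}\kappa a\,d\alpha=-\int_{\alpha_0}^1e^{i\tau\Phi}\kappa'b\,d\alpha-\int e^{i\tau\Phi}\big(1_{\alpha<1/2}\,\kappa'b+\kappa\,\partial_\alpha b\big)\,d\alpha .
\]
After one more integration by parts, the last integral has norm $O(hsE)=o(E)$. On $[\alpha_0,1]$ we have $|\Phi-T_s|\lesssim h/\gamma$. So the first term on the right equals $e^{i\tau T_s}b(\tau,1)$, up to an error of norm $O((\gamma^{-1}+h^{2/3})E)$.

At $\alpha=1$, substitute $u=\zeta^{-1/2}v$ in \eqref{arho}. Since $\xi\zeta^{-3/2}\to0$, dominated convergence gives $\zeta^{1/2}a_s\to\sqrt{2/\pi}\,e^{-i\pi/4}$. Hence $E^{-1}b(\lambda/h,1)\to C_n\lambda^{n-2}\chi(\lambda)$ with $C_n\ne0$. All derivatives in $\lambda$ are bounded, so the convergence holds in $C^\infty$. This produces the stated main term.

\emph{Early terms.} There remain $\chi(h\tau)e_{\rm free}$ and the terms with $(k,\phi)=(0,\pi)$ and $I\subset(0,\frac38]$. They are superpositions of $e^{\pm i\tau\Phi(\alpha)}$, $0\le\alpha\le\frac38$, times symbols of size polynomial in $1/h$. For these $\alpha$ we have $0<\Phi\le T_s-\frac3{4s}$. Since $hs=\gamma h^{2/3}$, their Fourier transforms have mass $O(h^\infty)$ on $|T|\ge T_s-\frac1{2s}$. This proves the required bound on that set.

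On $|T|\le T_s-\frac1{2s}$, the transform of the main term is $O(h^\infty)$. By finite speed of propagation, the transform of $e(|\tau|)$ vanishes for $|T|<T_s$. With \eqref{crude}, this shows that the transform of $\chi(h\tau)e(\tau)$ is also $O(h^\infty)$ on $|T|\le T_s-\frac1{2s}$.
\end{proof}

\subsection{The wave equation}
After a Fourier transform in $\R^{d_2}$, the quantity to estimate is $K=\int f(\tau)e(\tau)\,d\tau$, where
\[
f(\tau)=\int_{\R^{d_2}}\chi\big(h\sqrt{\tau^2+|\eta|^2}\big)e^{it\sqrt{\tau^2+|\eta|^2}}\frac{d\eta}{(2\pi)^{d_2}}=(ht)^{-d_2/2}e^{it\tau}f_h(h\tau)+O(h^N).
\]
This is stationary phase at $\eta=0$ with large parameter $t/h$. The functions $f_h$ are supported in $\operatorname{supp}\chi$, and converge in $C^\infty$ to a nonzero multiple of $\lambda^{d_2/2}\chi(\lambda)$. The error is supported in $\tau\le2/h$, so it is negligible by \eqref{crude}.

Apply Proposition \ref{spot} with a cut-off equal to $1$ on $\operatorname{supp}\chi$. At $t=T_s$, the term with $e^{i\tau T_s}$ is negligible and the term with $e^{-i\tau T_s}$ does not oscillate. As $\chi\ge0$,
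\[
|K|=(ht)^{-d_2/2}h^{-1}E\,\big(c+O(1/\gamma)+o(1)\big),
\]
with $c>0$ independent of $\gamma$. For large fixed $\gamma$, this is $\sim h^{-(2d_1+d_2-1)/3}\sim h^{-d}(h/t)^{\frac{d-1}2}h^{-\frac{d_1-3}3}$.

\subsection{The Schr\"odinger equation}
In the same way, $f(\tau)=t^{-d_2/2}e^{-it\tau^2}f_h(h^{1/2}\tau)+O(h^N)$, where $f_h$ now converges to a nonzero multiple of $\chi(\lambda^2)$. Apply Proposition \ref{spot} with $h^{1/2}$ in place of $h$, so that $E=(h^{1/2}s)^{2-n}\sim t^{2-n}$. The error is controlled by the bound
\[
\sup_T\Big|\int e^{-it\tau^2+i\tau T}f_h(h^{1/2}\tau)\,d\tau\Big|\lesssim t^{-1/2}.
\]
The main term has one critical point, $\tau=T_s/(2t)=h^{-1/2}$, where $\chi(h\tau^2)=1$. Stationary phase gives
\[
|K|=t^{-(d_2+1)/2}E\,\big(c+O(1/\gamma)+o(1)\big),
\]
again with $c>0$ independent of $\gamma$. For large fixed $\gamma$, this is $\sim t^{-\frac d2}t^{-\frac{d_1-3}2}\sim t^{-\frac d2}h^{-\frac{d_1-3}6}$.\qed

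\section{Appendix}

\subsection{Bessel and Hankel functions}
Let $\nu\ge\frac12$ and $z>0$. Let $B_\nu=-\partial_\rho^2+(\nu^2-\frac14)\rho^{-2}$ on $L^2(1,\infty)$, with the Dirichlet condition at $1$. By Weber's expansion \cite[\S4.10]{T}, the kernel of $f(\sqrt{B_\nu})$ is
\begin{equation}\label{weber}
\sqrt{rs}\int_0^\infty f(\tau)\big(J_\nu(\tau r)-w_r\big)\overline{\big(J_\nu(\tau s)-w_s\big)}\,\tau\,d\tau .
\end{equation}
Hankel's expansion on $(0,\infty)$ is the same formula without $w_r$ and $w_s$.

The Schl\"afli--Sommerfeld integral \cite[\S10.9]{DLMF} is
\begin{equation}\label{schlafli}
H_\nu(z)=\frac1{\pi i}\int_{-\infty}^{+\infty+\pi i}e^{z\sinh w-\nu w}\,dw .
\end{equation}
By Cauchy's theorem, its left end may be moved to any horizontal line with $|\Im w|<\frac\pi2$, and its right end to any with $|\Im w-\pi|<\frac\pi2$. The Wronskian and Nicholson's integral \cite[\S\S10.5, 10.9]{DLMF} are
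\begin{equation}\label{nich}
\Im\big(\overline{H_\nu(z)}\,z\partial_zH_\nu(z)\big)=\frac2\pi,\qquad|H_\nu(z)|^2=\frac8{\pi^2}\int_0^\infty K_0(2z\sinh v)\cosh(2\nu v)\,dv .
\end{equation}
As $K_0$ is positive and decreasing, $|H_\nu(z)|$ increases with $\nu$ and decreases with $z$. By \cite[\S\S10.9, 10.14]{DLMF},
\begin{equation}\label{poisson}
|J_\nu(z)|\le1,\qquad J_\nu(z)=\frac{(z/2)^\nu}{\nu!}\int_{-1}^1\cos(zv)\,d\pi_\nu(v).
\end{equation}
Here $\nu!$ is defined by the Gamma function, and $\pi_\nu$ is the probability measure proportional to $(1-v^2)^{\nu-1/2}dv$. For $\nu=\ell+\frac12$, by \cite[\S10.49]{DLMF},
\begin{equation}\label{half}
H_\nu(z)=(-i)^{\ell+1}\Big(\frac2{\pi z}\Big)^{1/2}e^{iz}\sum_{j=0}^\ell e_j\Big(\frac iz\Big)^j,\qquad e_j=\frac{(\ell+j)!}{2^jj!\,(\ell-j)!}.
\end{equation}
By the same reference, the squared modulus of the sum is a polynomial in $z^{-2}$ with positive coefficients. So the sum has modulus at least $e_\ell z^{-\ell}$. Note that $2^\nu\nu!=\sqrt{\pi/2}\,(2\ell+1)e_\ell$.

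\subsection{Legendre polynomials}
There are smooth functions $g_\pm$ of $\nu>0$, depending on $\theta\in[0,\pi]$, such that, uniformly in $\theta$,
\begin{equation}\label{legendre}
\nu P_\ell(\cos\theta)=\sum_\pm e^{\pm i\nu\theta}g_\pm(\nu)\quad\text{for }\nu=\ell+\tfrac12,\qquad|(\nu\partial_\nu)^jg_\pm|\lesssim\frac\nu{(1+\nu\sin\theta)^{1/2}}.
\end{equation}
By parity it suffices to prove this for $\theta\le\pi/2$. The Mehler--Dirichlet formula \cite[\S18.10]{DLMF} reads
\[
P_\ell(\cos\theta)=\frac1\pi\int_{-1}^1\frac{\theta\,e^{i\nu\theta v}\,dv}{\sqrt{2\cos\theta v-2\cos\theta}}=\int_{-1}^1e^{i\nu\theta v}\frac{G(v,\theta)}{\sqrt{1-v^2}}\,dv ,
\]
with $G$ smooth on $[-1,1]\times[0,\frac\pi2]$. Separate the two endpoints by a smooth partition of unity. This gives two terms $e^{\pm i\nu\theta}\int_0^2e^{\mp i\nu\theta y}y^{-1/2}G_\pm(y,\theta)\,dy$, with $G_\pm$ smooth and vanishing near $y=2$. Each integral is $O((1+\nu\theta)^{-1/2})$. After an integration by parts, $\nu\partial_\nu$ maps it to an integral of the same form. This proves \eqref{legendre}.

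\begin{thebibliography}{99}

\bibitem{BG1} M. Beceanu and M. Goldberg, \emph{Schr\"odinger dispersive estimates for a scaling-critical class of potentials}, Comm. Math. Phys. 314 (2012), 471--481.

\bibitem{BG2} M. Beceanu and M. Goldberg, \emph{Strichartz estimates and maximal operators for the wave equation in $\R^3$}, J. Funct. Anal. 266 (2014), 1476--1510.

\bibitem{II} F. Iandoli and O. Ivanovici, \emph{Dispersive estimates for the wave equation outside a cylinder in $\R^3$}, arXiv:2203.16968.

\bibitem{I10} O. Ivanovici, \emph{On the Schr\"odinger equation outside strictly convex obstacles}, Anal. PDE 3 (2010), 261--293.

\bibitem{I20} O. Ivanovici, \emph{Dispersion for the wave and Schr\"odinger equations outside a ball and counterexamples}, arXiv:2012.08366.

\bibitem{IL} O. Ivanovici and G. Lebeau, \emph{Dispersion for the wave and the Schr\"odinger equations outside strictly convex obstacles and counterexamples}, C. R. Math. Acad. Sci. Paris 355 (2017), 774--779.

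\bibitem{LSZ} D. Li, H. Smith and X. Zhang, \emph{Global well-posedness and scattering for defocusing energy-critical NLS in the exterior of balls with radial data}, Math. Res. Lett. 19 (2012), 213--232.

\bibitem{N} H. M. Nussenzveig, \emph{High-frequency scattering by an impenetrable sphere}, Ann. Physics 34 (1965), 23--95.

\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{SS} H. F. Smith and C. D. Sogge, \emph{On the critical semilinear wave equation outside convex obstacles}, J. Amer. Math. Soc. 8 (1995), 879--916.

\bibitem{T} E. C. Titchmarsh, \emph{Eigenfunction Expansions Associated with Second-Order Differential Equations, Part I}, 2nd ed., Clarendon Press, Oxford, 1962.

\bibitem{W} G. N. Watson, \emph{The diffraction of electric waves by the earth}, Proc. Roy. Soc. London Ser. A 95 (1918), 83--99.

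\end{thebibliography}

\end{document}
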